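\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\En}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\Ac}{{\mathcal S}}
\newcommand{\Gen}{{\mathcal L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cqfd}{\hfill$\square$\par\medskip}

\begin{document}
\title{Fitness valleys and the long time behaviour of finite populations in selection-mutation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the individual-based model behind the selection-mutation equations of adaptive dynamics, with about $K$ individuals, mutations of size $\ep$ and a positive semidefinite competition kernel, in any trait dimension. The deterministic approximation lets the population jump over every fitness valley, by means of subpopulations much smaller than one individual. We determine what the finite population does instead, for $\ep^{-2}\ll K\le e^{C/\ep}$ and under nondegeneracy assumptions. Each locally stable community, with any number of species, has a barrier $V$, given by a distance of Agmon type. If $\ep\log K<V$, the community traps the population for a time $K^{-1}e^{(V+o(1))/\ep}$. The population climbs a staircase of such communities and ends at the global evolutionarily stable strategy. It gets there in the deterministic time $O(1/\ep)$ when $\ep\log K$ exceeds the largest barrier, and this threshold is sharp.
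\end{abstract}

\section{Introduction}
\subsection{The individual-based model}
Consider an asexual population in which each individual carries a trait $x$. It gives birth at rate $1$, and the child receives the trait $x+\ep\xi$, where $\xi$ is random and $\ep$ is small. It dies at rate
\[
1-r(x)+\frac1K\sum_j I(x,x_j),
\]
where the sum runs over the whole population. Here $r$ is the growth rate without competition, $I$ is the competition kernel, and $K$ fixes the order of the population size. The state of the system and the resulting growth rate are
\[
\nu_t=\frac1K\sum_i\delta_{x_i(t)},\qquad R_\nu(x)=r(x)-\int I(x,y)\,\nu(dy).
\]
As $K\to\infty$ with $\ep$ and the time horizon fixed, $\nu_t$ converges \cite{FM} to the solution of
\begin{equation}
\frac{d}{dt}\langle u_t,f\rangle=\langle u_t,\,R_{u_t}f+M_\ep f\rangle,\qquad M_\ep f(x)=\E f(x+\ep\xi)-f(x).\label{det}
\end{equation}

\subsection{The scaling of small mutations}
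Following \cite{DJMP}, one usually studies \eqref{det} at times $t=s/\ep$ and writes $u=e^{\varphi/\ep}$. As $\ep\to0$ this leads to
\begin{equation}
\partial_s\varphi=R_u+H(-\nabla\varphi),\qquad \max\varphi=0,\qquad H(p)=\E\,e^{p\cdot\xi}-1,\label{HJ}
\end{equation}
where $u$ is an evolutionarily stable strategy (ESS) on the set $\{\varphi=0\}$, see \cite{BMP,CJ}.

\subsection{The problem with Eq.~\eqref{det}}
In \eqref{HJ} every trait is present, with a density of order $e^{-C/\ep}$. A favourable trait therefore emerges after a time of order $1/\ep$, however deep the valley that separates it from the residents. As stressed in \cite{PG,Ja}, these jumps are artefacts. With the figures of \cite{Ja}, $K=10^{10}$ and $\ep=10^{-4}$, such a density represents a minute fraction of one individual.

The remedies proposed in \cite{PG,MBPS,Ja} are deterministic: they add a mortality that acts on small densities. Jabin \cite{Ja} left open how to retain the stochastic behaviour of small subpopulations. At a fitness valley, this behaviour decides the outcome. A finite population is neither free to cross, as in \eqref{HJ}, nor stopped for ever. It has to wait for an exceptional lineage.

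\subsection{What a finite population does}
We work with the stochastic model itself and follow it over exponentially long times. Let $\kappa=\lim\ep\log K$. The polynomial sizes considered in \cite{Ja} correspond to $\kappa=0$.

To each ecological equilibrium $\mu$ we attach a barrier $V(\mu)$. It is the least cost for one lineage to travel from the residents to a trait that can invade. We prove three things.
\begin{itemize}
\item At time $e^{\theta/\ep}$, only equilibria with $V\ge\kappa+\theta$ are seen.
\item A nondegenerate equilibrium with $V>\kappa$ does last for a time $e^{(V-\kappa+o(1))/\ep}$.
\item The population reaches the global ESS and stays there.
\end{itemize}
In particular, the jump that \eqref{HJ} predicts out of $\mu$ is real when $\ep\log K>V(\mu)$ and spurious when $\ep\log K<V(\mu)$. With the figures above, $\ep\log K\approx0.002$.

The main difficulty is that the valley is created by the population itself. While a lineage crosses it, the residents may move, branch or die out, and the crossing is so rare that one cannot neglect unlikely behaviour of the residents. We solve this by favouring, together with the travelling lineage, a few further lineages that keep the resident species alive. A concavity inequality then shows that the environment cannot change unless the ecological energy increases, and either outcome is enough for us. A second argument shows that this energy cannot decrease, although mutations lower it at rate $\ep^2$ and we consider times far longer than $\ep^{-2}$.

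\subsection{A brief overview of related approaches}
When mutations are rare, the model reduces to a sequence of invasions \cite{CM}. Its small mutation limit is the canonical equation, see also \cite{BBC}, and \cite{CH} for frequent mutations. These results concern the ascent of a fitness hill.

The crossing of a valley by a small, unfit lineage is known in population genetics as stochastic tunnelling \cite{IMN,WDFF}. Rigorous metastability results with competition were obtained by Bovier, Coquille and Smadi \cite{BCS} and by Esser and Kraut \cite{EK}. They treat finitely many traits and rare mutations, so that a valley is crossed in a bounded number of steps. Here the number of steps is of order $1/\ep$, the resident traits fluctuate, and the possible equilibria form a continuum.

\subsection{The works closest to the present one}
Hamilton-Jacobi equations were derived directly from branching models in \cite{CMMT1,Je,CMMT2}. The last of these papers, by Champagnat, M\'el\'eard, Mirrahimi and Tran, obtains a free boundary problem that accounts for local extinction. It treats populations without competition, with $\ep=1/\log K$ and on the time scale $1/\ep$. The action functional used below is essentially the one of \cite{CMMT2}, see also \cite{BBHHR}. A heuristic study of the loss of the tails in a moving environment is given in \cite{HFOC}. We know of no earlier result on valley crossing times, or on convergence to the ESS, for the interacting model with small and frequent mutations.

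We borrow several ideas. The concave energy and the associated entropy inequality come from \cite{JR,CJ} and are also used in \cite{Ja}. Additive martingales are a classical tool for branching processes \cite{HH}. The barrier is an Agmon distance \cite{Ag,KR}, and our statements are modelled on the theory of Freidlin and Wentzell \cite{FW}.

\section{The model studied and the results}
For compactness, traits belong to the torus $\T=\R^d/{\mathbb Z}^d$, $d\ge1$. The step $\xi$ is bounded and centred, and its covariance matrix is invertible. Its law may have an atom at $0$, which accounts for births without mutation. The functions $r$ and $I$ are $C^\infty$, with
\begin{equation}
r\le1,\qquad I(x,y)=I(y,x)\ge0,\qquad I(x,x)>0.\label{coef}
\end{equation}
We assume that, for every signed measure $m$,
\begin{equation}
\|m\|^2:=\iint I(x,y)\,m(dx)\,m(dy)\ge0.\label{pos}
\end{equation}
This covers the strong competition of \cite{Ja}, for which $\|\cdot\|$ is a norm and metrizes weak convergence on bounded sets. It also covers competition for finitely many resources, and in particular $I\equiv1$. By the Cauchy-Schwarz inequality,
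\begin{equation}
\|R_\nu-R_\mu\|_\infty\le C_I\|\nu-\mu\|,\qquad C_I=\max_x I(x,x)^{1/2}.\label{CS}
\end{equation}
The size $K=K_\ep$ satisfies
\begin{equation}
K\ep^2\to\infty,\qquad \ep\log K\to\kappa\in[0,\infty).\label{scal}
\end{equation}
We define the \emph{energy}
\[
\En(\nu)=\langle\nu,r\rangle-\tfrac12\|\nu\|^2 .
\]
The initial data are deterministic, with bounded mass and $\En(\nu_0)\ge e_0>0$.

A \emph{community} is a finite nonzero measure $\mu\ge0$ such that $R_\mu=0$ on $\supp\mu$. It is \emph{critical} if also $\nabla R_\mu=0$ on $\supp\mu$. It is a \emph{global ESS} if $R_\mu\le0$ on $\T$. Our last standing assumption is that
\begin{equation}
\{\En(\mu),\ \mu\mbox{ a critical community}\}\quad\mbox{has empty interior.}\label{sard}
\end{equation}

\begin{prop}\label{static}
Assume \eqref{coef}, \eqref{pos} and $\max r>0$.

(i) The masses of the communities are bounded. The global ESS are exactly the maximizers of $\En$. They exist, and any two of them satisfy $\|\mu_*-\mu_*'\|=0$.

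(ii) Condition \eqref{sard} holds if $I$ has finite rank. It also holds if every critical community has finite support, for instance if $d=1$, $r$ and $I$ are analytic and $\min r<0$.
\end{prop}

The function $H$ in \eqref{HJ} is smooth, strictly convex and superlinear. Let $L$ be its Legendre transform and $R^-=\max(-R,0)$. Given a community $\mu$, the action of a piecewise affine path $\gamma$, of any duration $T$, is
\[
\Ac_\mu(\gamma)=\int_0^T\big(L(\dot\gamma)+R_\mu^-(\gamma)\big)\,ds .
\]
Let $\Phi_\mu(x)$ be the infimum of the action over all paths from $\supp\mu$ to $x$. The \emph{barrier} of $\mu$ is
\begin{equation}
V(\mu)=\inf\{\Phi_\mu(x),\ R_\mu(x)>0\}.\label{barrier}
\end{equation}
For $d=1$, crossing from left to right an interval on which $R_\mu\le0$ costs $\int p(x)\,dx$, where $p\ge0$ solves $H(p)=-R_\mu(x)$.

We call $\mu$ a \emph{local ESS} if $V(\mu)>0$. The global ESS are those with $V=\infty$. We put
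\[
\Co_v=\{\mu,\ V(\mu)\ge v\},\qquad V^*=\sup\{V(\mu),\ V(\mu)<\infty\},
\]
with $\sup\emptyset=0$. The number $V^*$ is finite, since $\T$ is compact and the functions $R_\mu$ are uniformly bounded. We fix a global ESS $\mu_*$ and a distance for weak convergence.

\begin{theorem}\label{global}
Let $\Theta>\theta>0$ and $\eta>0$. The following holds on the time interval $[0,e^{\Theta/\ep}]$, with probability tending to $1$ as $\ep\to0$.

(i) $\En(\nu_t)\ge\En(\nu_s)-\eta$ for all $s\le t$.

(ii) The total time that $\nu_t$ spends at distance at least $\eta$ from $\Co_{\kappa+\theta}$ is less than $e^{\theta/\ep}$. If $\kappa>0$, the time it spends at distance at least $\eta$ from $\Co_\kappa$ is less than $C_\eta/\ep$.

(iii) If $\theta>V^*-\kappa$, then $\|\nu_t-\mu_*\|\le\eta$ for all $t\ge e^{\theta/\ep}$. If $\kappa>V^*$, this holds for all $t\ge C_\eta/\ep$.
\end{theorem}

The next result shows that these bounds are sharp. We say that a local ESS $\mu$ is \emph{regular} if
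\begin{equation}
\{R_\mu\ge0\}=\supp\mu\,\cup\,\overline{\{R_\mu>0\}},\label{reg}
\end{equation}
and if $\|\cdot\|$ is a norm on the signed measures carried by $\supp\mu$. Condition \eqref{reg} holds when $\nabla R_\mu$ does not vanish at the zeros of $R_\mu$ outside $\supp\mu$. The second condition is automatic under strong competition.

\begin{theorem}\label{life}
Let $\mu$ be a regular local ESS with $V(\mu)<\infty$. Assume that $\nu_0\to\mu$ weakly and that the distance from $\supp\mu$ to the farthest initial individual tends to $0$. Let $\tau$ be the first time at which some individual has a trait $x$ with $R_\mu(x)>0$. Then, in probability,
\[
\ep\log(1+\tau)\longrightarrow\big(V(\mu)-\kappa\big)_+,\qquad \sup_{t<\tau}\|\nu_t-\mu\|\longrightarrow0 .
\]
Moreover, for each $\theta>(V(\mu)-\kappa)_+$ there is a neighbourhood of $\mu$ in which, for any $\Theta$ and with probability tending to $1$, the population spends less than $e^{\theta/\ep}$ of the time interval $[0,e^{\Theta/\ep}]$.
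\end{theorem}

When there are finitely many traps, we obtain the behaviour on all exponential time scales, from any initial data.

\begin{theorem}\label{stairs}
Assume that there are finitely many local ESS, and that those with $V<\infty$ are regular. Let $\eta,\delta,\Theta>0$. With probability tending to $1$, there is a sequence $\mu_1,\dots,\mu_J$ of local ESS, possibly random, with the following properties. The last one is a global ESS, the energies $\En(\mu_j)$ are nondecreasing, and the numbers $\theta_0=0$, $\theta_j=V(\mu_j)-\kappa$ are strictly increasing. For each $j$,
\[
\|\nu_t-\mu_j\|\le\eta\qquad\mbox{whenever}\quad \theta_{j-1}+\delta\le\ep\log t\le\min(\theta_j-\delta,\Theta).
\]
\end{theorem}

As an example, take $I\equiv1$ and let $r$ be a Morse function with distinct critical values. All the assumptions on $r$ and $I$ then hold. The local ESS are the measures $r(y)\delta_y$, where $y$ is a local maximum with $r(y)>0$, and $V$ is the Agmon distance from $y$ to $\{r>r(y)\}$. For general $I$, the communities $\mu_j$ may contain many species, and the valleys change from one step to the next.

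\bigskip

Section \ref{secprop} proves Prop.~\ref{static}, and Section \ref{secproof} proves the theorems. The two main steps are Lemma \ref{mono}, on the monotonicity of the energy, and Lemma \ref{cross}, on the crossing of a valley.

The constants $c,C>0$ may change from line to line and never depend on $\ep$. All estimates are for $\ep$ small enough. We write w.h.p.\ for ``with probability tending to $1$''.

\section{Proof of Prop.~\ref{static}}\label{secprop}
Since $\En$ is quadratic, for all $\mu$ and $\nu$,
\begin{equation}
\En(\nu)=\En(\mu)+\langle\nu-\mu,R_\mu\rangle-\tfrac12\|\nu-\mu\|^2.\label{quad}
\end{equation}
In particular, if $\mu$ is a community and $\nu\ge0$ is carried by $\{R_\mu\le0\}$, then
\begin{equation}
\tfrac12\|\nu-\mu\|^2\le\En(\mu)-\En(\nu).\label{gap}
\end{equation}
Cover $\T$ by finitely many sets $A$ such that $I\ge c$ on $A\times A$. This gives
\begin{equation}
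\|\nu\|^2\ge c\,\langle\nu,1\rangle^2\qquad\mbox{for }\nu\ge0.\label{coerc}
\end{equation}
A community satisfies $\|\mu\|^2=\langle\mu,r\rangle$, so its mass is bounded and $\En(\mu)=\|\mu\|^2/2$. By \eqref{coerc} and compactness, $\En$ has a maximizer, which is nonzero because $\max r>0$. The first order conditions say that it is a global ESS. The rest of (i) follows from \eqref{gap}.

A critical community with $k$ atoms is a critical point of the smooth function $(a_j,y_j)_{j\le k}\mapsto\En(\sum a_j\delta_{y_j})$. By Sard's theorem, the energies of the finitely supported critical communities form a null set.

If $I$ has finite rank and $\mu$ is a critical community, Carath\'eodory's theorem gives a finitely supported $\mu'\ge0$, carried by $\supp\mu$, with $\|\mu'-\mu\|=0$. It is a critical community with the same energy. In the analytic case with $d=1$, the function $R_\mu\le r$ is not identically zero, so it has finitely many zeros. \cqfd

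\section{Proof of the theorems}\label{secproof}
\subsection{A priori estimates}
Let $\Gen$ be the generator of the process, and put
\[
n_t=\langle\nu_t,1\rangle,\qquad D_t=\int_0^t\langle\nu_s,R_{\nu_s}^2\rangle\,ds .
\]
We use the following standard inequality. If $m$ is a compensated jump martingale with $m_0=0$ and jumps bounded by $1/\beta$, then $\exp(\beta m-\beta^2\langle m\rangle)$ is a supermartingale, and hence
\begin{equation}
\PP\big(\exists t,\ m_t\ge a+\beta\langle m\rangle_t\big)\le e^{-\beta a}.\label{expo}
\end{equation}

\begin{lemma}\label{apriori}
There is $n_*$ such that the following holds for each $A\ge n_*$, uniformly over initial states with $n_0\le A$. Let $\tau_A$ be the first time at which $n_t>A+1$.

(i) For every $\Theta$, $\PP(\tau_A\le e^{\Theta/\ep})\le e^{-K/2}$.

(ii) There is $C_0$ such that for every $\delta>0$
\[
\PP\big(\exists t\le\tau_A,\ \En(\nu_t)-\En(\nu_0)\le\tfrac12D_t-C_0\ep^2t-\delta\big)\le e^{-cK\delta}.
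\]

(iii) Let $u$ solve \eqref{det} with $u_0=\nu_0$. For $t\le S$ and measurable $f$ with $|f|\le1$,
\[
\E\Big[\big(\langle\nu_t-u_t,f\rangle^2+\|R_{\nu_t}-R_{u_t}\|_{C^1}^2\big)\,{\bf 1}_{t<\tau_A}\Big]\le\frac{C_S}K .
\]
\end{lemma}

\noindent{\bf Proof.} (i) The total birth rate is $Kn$. By \eqref{coerc}, the total death rate is at least $cKn^2$. Hence $\Gen e^{Kn}\le Ke^{Kn}(2n-cn^2)\le CKe^{Kn_*}$ for a suitable $n_*$, which we also take larger than the mass of any community and such that $\langle\nu,R_\nu\rangle\le0$ for masses above $n_*$. Markov's inequality gives $\PP(\tau_A\le t)\le(1+CKt)e^{-K}$, and we conclude because $K\ep\to\infty$.

(ii) Adding or removing an individual at $y$ changes $\En$ by $\pm R_\nu(y)/K+O(K^{-2})$. Since $\xi$ is centred and $1/K\le\ep^2$,
\[
\Gen\En=\langle\nu,R_\nu^2+M_\ep R_\nu\rangle+O(1/K)\ge\langle\nu,R_\nu^2\rangle-C\ep^2 .
\]
The bracket of the martingale part grows at a rate at most $CK^{-1}(\langle\nu,R_\nu^2\rangle+\ep^2)$. Apply \eqref{expo} to the opposite of this martingale, with $\beta=cK$ and $c$ small.

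(iii) The mass of $u_t$ stays below $A$. Let $\Delta_t$ be the supremum over $|f|\le1$ of $\E[\langle\nu_t-u_t,f\rangle^2{\bf 1}_{t<\tau_A}]$. By the Sobolev embedding,
\[
\|R_{\nu_t}-R_{u_t}\|_{C^1}^2\le C\sum_{|\alpha|\le d+1}\int\langle\nu_t-u_t,\partial_x^\alpha I(x,\cdot)\rangle^2\,dx,
\]
so the second term in (iii) contributes at most $C\Delta_t$. The drift of $\langle\nu_t-u_t,f\rangle$ is
\[
\langle\nu_t-u_t,R_{u_t}f+M_\ep f\rangle+\langle\nu_t,(R_{\nu_t}-R_{u_t})f\rangle,
\]
and its bracket is at most $Ct/K$. As $|M_\ep f|\le2$, we get $\Delta_t\le C_S(K^{-1}+\int_0^t\Delta_s\,ds)$. Gronwall's lemma concludes. \cqfd

We now fix $\bar n\ge1+\max(n_*,\sup_\ep n_0)$ and denote by $\M$ the weakly compact set of nonnegative measures of mass at most $\bar n$. W.h.p.\ our process stays in $\M$ up to time $e^{\Theta/\ep}$. When we restart it from a state in $\M$, we use Lemma \ref{apriori} with $A=\bar n$.

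\subsection{Monotonicity of the energy}
Lemma \ref{apriori}(ii) allows a loss of energy at rate $C_0\ep^2$. We show that, away from critical communities, mutations create enough variance in fitness to outweigh this loss. Put
\[
g(\nu)=\langle\nu,R_\nu^2+|\nabla R_\nu|^2\rangle .
\]

\begin{lemma}\label{variance}
There is $c_1>0$ such that for every $S>1$, w.h.p.\ and uniformly over initial states in $\M$,
\[
D_S\ge\ep^2\Big(c_1\int_1^St\,g(\nu_t)\,dt-1\Big).
\]
\end{lemma}

\begin{lemma}\label{mono}
For all $\Theta,\eta>0$, w.h.p.\ $\En(\nu_t)\ge\En(\nu_s)-\eta$ for all $s\le t\le e^{\Theta/\ep}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{variance}.} Let $u$ solve \eqref{det} with $u_0=\nu_0$, and write $\varrho_t=R_{u_t}$. Let $W$ be the random walk that starts from $0$ and jumps at rate $1$ with steps distributed as $\xi$. The Feynman-Kac formula gives
\[
\langle u_t,f\rangle=\int\E\Big[f(x+\ep W_t)\,e^{\int_0^t\varrho_s(x+\ep W_s)\,ds}\Big]\,\nu_0(dx).
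\]
For $t\le S$ we may replace the exponential by $\exp\int_0^t\varrho_s(x)\,ds$, with an error at most $C_S\ep\|f\|_\infty$.

For $t\ge1$ and a unit vector $e$, the variable $e\cdot W_t$ is centred, its variance is at least $ct$ and its fourth moment is at most $Ct^2$. By the H\"older and Paley-Zygmund inequalities,
\begin{equation}
\PP(e\cdot W_t\ge c\sqrt t)\ge c,\label{anti}
\end{equation}
with $c\le1$ independent of $t$ and $e$. Let $B$ be $S$ times a uniform bound on $\varrho_t^2+|\nabla\varrho_t|^2$, and put $f_t=\min(\varrho_t^2/\ep^2,B)$. We have
\[
\ep^{-1}\varrho_t(x+\ep W_t)=\ep^{-1}\varrho_t(x)+\nabla\varrho_t(x)\cdot W_t+O(\ep|W_t|^2).
\]
Apply \eqref{anti} with $e$ parallel to $\nabla\varrho_t(x)$, oriented so that the first two terms have the same sign. For $1\le t\le S$ this yields
\[
\E f_t(x+\ep W_t)\ge c\,t\,|\nabla\varrho_t(x)|^2-C_S\,\ep .
\]
Using the Feynman-Kac formula for $f_t$ and for $|\nabla\varrho_t|^2$, we find $\langle u_t,f_t\rangle\ge ct\langle u_t,|\nabla\varrho_t|^2\rangle-C_S\ep$. Also $f_t\ge t\varrho_t^2$. Therefore
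\[
\langle u_t,f_t\rangle\ge c\,t\,g(u_t)-C_S\,\ep,
\]
where $c$ does not depend on $S$. Finally
\[
\ep^{-2}\langle\nu_t,R_{\nu_t}^2\rangle\ge\tfrac12\langle\nu_t,f_t\rangle-n_t\,\ep^{-2}\|R_{\nu_t}-\varrho_t\|_\infty^2 .
\]
By Lemma \ref{apriori}(iii) and $K\ep^2\to\infty$, the last term tends to $0$ in mean on $\{t<\tau_{\bar n}\}$, uniformly in $t\le S$. So do $\langle\nu_t-u_t,f_t\rangle$ and $g(\nu_t)-g(u_t)$. It remains to integrate over $[1,S]$. \cqfd

\noindent{\bf Proof of Lemma \ref{mono}.}

{\em Step 1: Reduction to one interval.} The set $\En(\M\cap\{g=0\})$ is compact, and by \eqref{sard} it has empty interior. Hence there are finitely many intervals $[a,b]$, disjoint from this set, such that any decrease of the energy by $\eta$ crosses one of them. Fix such an interval and let ${\mathcal B}=\{\nu\in\M,\ a\le\En(\nu)\le b\}$. By compactness, $g\ge c$ on ${\mathcal B}$.

Restart the process each time the energy jumps below $(a+b)/2$. The expected number of jumps in $\M$ before time $e^{\Theta/\ep}$ is at most $CKe^{\Theta/\ep}\le e^{C/\ep}$. So it suffices to prove that, after each restart, the probability that the first exit from ${\mathcal B}$ occurs through the level $a$ is at most $e^{-c/\ep^2}$.

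\medskip
{\em Step 2: The estimate.} Cut time into blocks of length $S$. Call a block good if the process has left ${\mathcal B}$ by its end, or if $D$ increases by at least $8C_0\ep^2S$ during it. By Lemma \ref{variance}, for $S$ large each block is good with conditional probability at least $3/4$.

Suppose that the process leaves ${\mathcal B}$ through the level $a$ at time $t$. By Lemma \ref{apriori}(ii), outside an event of probability $e^{-cK}$,
\begin{equation}
C_0\ep^2t-\tfrac12D_t\ge(b-a)/4 .\label{loss}
\end{equation}
The number $k$ of blocks completed strictly before $t$ is then at least $c/\ep^2$. If half of them were good, we would have $D_t/2\ge2C_0\ep^2Sk\ge C_0\ep^2t$, which contradicts \eqref{loss}. By Azuma's inequality, the probability that fewer than half of the first $k$ blocks are good, for some $k\ge c/\ep^2$, is at most $e^{-c/\ep^2}$. \cqfd

\subsection{Crossing a valley}
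\begin{lemma}\label{cross}
Let $\mu$ be a community and $\eta>0$. Let $\gamma$ be a piecewise affine path from a point $x_0$ to a point where $R_\mu>0$, and put $\Ac=\Ac_\mu(\gamma)$. There are a neighbourhood $\U$ of $\mu$ in $\M$ and $\rho,\delta,T>0$ with the following property. If $\nu_0\in\U$ and $N\ge1$ individuals lie within distance $\rho$ of $x_0$, then
\[
\PP\Big(\sup_{t\le T/\ep}\En(\nu_t)\ge\En(\nu_0)+\delta\Big)\ge e^{-\eta/\ep}\min\big(1,Ne^{-\Ac/\ep}\big).
\]
If $\kappa>\Ac+\eta$ and $N\ge cK$, this probability tends to $1$, uniformly in $\nu_0$.
\end{lemma}

\noindent{\bf Proof.} We use the time variable $s=\ep t$, write $\nu$ for the state at time $s$, and lift paths to $\R^d$.

\medskip
{\em Step 1: The traveller and the residents.} Extend $\gamma$ by letting it rest at its endpoint, and put
\[
A(s)=\int_0^s\big(L(\dot\gamma)-R_\mu(\gamma)\big).
\]
Then $A(s)\le\Ac$ for all $s$, because $L(0)=0$. As $R_\mu>0$ at the endpoint, we can choose $T$ with $A(T)\le-\kappa-1$.

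Let $\alpha>0$. We claim that there is $\mu'=\sum_{j=1}^ma_j\delta_{y_j}$, with $a_j>0$, $y_j\in\supp\mu$ and the same mass as $\mu$, such that
\begin{equation}
\|\mu'-\mu\|\le\frac\alpha{8T},\qquad m\le C\alpha^{-1/2}.\label{quadr}
\end{equation}
Indeed, by Carath\'eodory's theorem we can match the Fourier coefficients of $\mu$ up to order $k$ with at most $Ck^d$ atoms in $\supp\mu$. Since $I$ is smooth, the error $\|\mu'-\mu\|$ is then at most $Ck^{-2d}$. By \eqref{quadr} we may fix $\alpha$ such that
\[
C_I\alpha\le\frac14,\qquad 3(m+1)C_I\alpha\le\frac\eta2 .
\]
We set $\delta=\alpha^2/(16T^2)$, $\gamma_0=\gamma$, and $\gamma_j\equiv y_j$ for $1\le j\le m$.

The radius $\rho$ will be fixed in Step 2. Given $\rho$, choose $\U$ so that every state in $\U$ has energy at most $\En(\mu)+\delta$ and mass at least $c$ within distance $\rho$ of each $y_j$. We can then select disjoint groups $G_0,\dots,G_m$ of initial individuals, with $G_j$ within distance $\rho$ of $\gamma_j(0)$, such that $|G_0|\ge cN$ and $|G_j|\ge cK$ for $j\ge1$.

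Let $\sigma$ be the first time at which one of the following occurs:
\begin{itemize}
\item[(a)] $\En(\nu)\ge\En(\mu)+2\delta$;
\item[(b)] $\int_0^s\|\nu-\mu\|=\alpha$;
\item[(c)] $s=T$;
\item[(d)] the mass exceeds $\bar n+1$.
\end{itemize}
It is enough to bound from below the probability that (a) holds at $\sigma$.

\medskip
{\em Step 2: The martingales.} Let $p_j=\nabla L(\dot\gamma_j)$. This function is piecewise constant, and
\[
\nabla H(p_j)=\dot\gamma_j,\qquad p_j\cdot\dot\gamma_j-H(p_j)=L(\dot\gamma_j).
\]
For a descendant $i$ of $G_j$, let $X_i(\cdot)$ be the trait along its ancestral line. Define its weight and its deviation by
\begin{align*}
w_i(s)&=\exp\Big(\frac1\ep\int_0^sp_j\cdot dX_i-\frac1\ep\int_0^s\big(H(p_j)+R_\nu(X_i)\big)\Big),\\
Z_i(s)&=X_i(s)-X_i(0)-\gamma_j(s)+\gamma_j(0).
\end{align*}
As soon as $|Z_i|\ge\rho$ we \emph{freeze} $i$: we keep its current values of $w_i$ and $Z_i$ for ever, and ignore its death and its later offspring. The other living descendants are \emph{active}. Freezing is only bookkeeping and does not alter the population. Put
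\[
Y_j=Y_j^{\rm act}+Y_j^{\rm fr}=\frac1{|G_j|}\sum_{i\ {\rm active}}w_i+\frac1{|G_j|}\sum_{i\ {\rm frozen}}w_i .
\]
For an active individual, births, deaths and the continuous variation of $w_i$ contribute to the drift of $\sum w_i$ the amount
\[
\ep^{-1}w_i\big[(1+H(p_j))-(1-R_\nu)-(H(p_j)+R_\nu)\big]=0 .
\]
So $Y_j$ is a local martingale with $Y_j(0)=1$, whatever the rest of the population does. In the same way, the contribution of $i$ to the drift of $\sum w_i|Z_i|^2$ is
\[
w_i\Big(2Z_i\cdot(\nabla H(p_j)-\dot\gamma_j)+\ep\,\E\big[e^{p_j\cdot\xi}|\xi|^2\big]\Big)\le C\ep\,w_i .
\]
Therefore
\[
Q_j=\frac1{|G_j|}\sum_iw_i|Z_i|^2+C\ep(T-s)\,Y_j
\]
is a nonnegative supermartingale, with $Q_j(0)=C\ep T$ and $Q_j\ge\rho^2Y_j^{\rm fr}$.

An active ancestral line stays within distance $2\rho$ of $\gamma_j$. Hence, for $s\le\sigma$,
\begin{equation}
\ep\log w_i(s)\le\int_0^s\big(L(\dot\gamma_j)-R_\nu(\gamma_j)\big)+C_1\rho,\label{weight}
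\end{equation}
where $C_1$ does not depend on $\rho$. We fix $\rho$ with $C_1\rho\le\min\big(C_I\alpha,\ \alpha^2/(10T\bar n)\big)$. By \eqref{CS}, (b) and $R_\mu(y_j)=0$, the active weights satisfy $w_i\le b_j|G_j|$ up to time $\sigma$, where
\[
b_0=\frac{e^{(\Ac+2C_I\alpha)/\ep}}{|G_0|},\qquad b_j=\frac{e^{2C_I\alpha/\ep}}{|G_j|}\quad(j\ge1).
\]
Up to time $\sigma$, the bracket of $Y_j$ thus grows at a rate at most $Cb_jY_j/\ep$. It follows that $Y_j^2+Cb_j\ep^{-1}(T-s)Y_j$ is a nonnegative supermartingale.

A birth or a death concerns only one group, so processes attached to different groups have no common jumps. Their products are therefore again local martingales or supermartingales. With $\Pi=\prod_{j=0}^mY_j(\sigma)$ we obtain
\begin{equation}
\E\,\Pi^2\le\prod_{j=0}^m\Big(1+\frac{Cb_j}\ep\Big)\le e^{\eta/(2\ep)}\max\Big(1,\frac{e^{\Ac/\ep}}N\Big).\label{second}
\end{equation}
This bound holds at all earlier stopping times too, so $\E\,\Pi=1$. Splitting $Y_j$ into its active and frozen parts, we also get
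\begin{equation}
\E\big[\Pi\,;\,Y_j^{\rm act}(\sigma)\le\ep\big]\le\E\Big[\big(\ep+\rho^{-2}Q_j(\sigma)\big)\prod_{l\ne j}Y_l(\sigma)\Big]\le C\ep .\label{small}
\end{equation}

\medskip
{\em Step 3: If the energy does not increase, one of the $Y_j^{\rm act}$ is small.} Apply \eqref{expo} with $\beta=K\sqrt\ep$ and $a=\ep^{-1/2}$ to the martingale part of the total mass, whose bracket is at most $CT/(K\ep)$. Together with Lemma \ref{apriori}(i), this shows that outside an event $\Omega$ of probability at most $2e^{-K/2}$, case (d) does not occur and
\begin{equation}
\int_0^\sigma\langle\nu,R_\nu\rangle\,ds\ge-C\sqrt\ep .\label{massflux}
\end{equation}
We work outside $\Omega$.

If (c) holds at $\sigma$, then \eqref{weight} gives
\[
Y_0^{\rm act}(\sigma)\le CK\,e^{(A(T)+2C_I\alpha)/\ep}\le CK\,e^{-(\kappa+1/2)/\ep}\le\ep .
\]

Suppose that (b) holds at $\sigma$. Exchanging $\mu$ and $\nu$ in \eqref{quad}, we have
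\[
\langle\mu,R_\nu\rangle=\langle\nu,R_\nu\rangle+\En(\mu)-\En(\nu)+\tfrac12\|\nu-\mu\|^2 .
\]
Since $R_\mu=0$ on $\supp\mu$, we also have
\[
\langle\mu'-\mu,R_\nu\rangle=\langle\mu'-\mu,R_\nu-R_\mu\rangle\ge-\|\mu'-\mu\|\,\|\nu-\mu\| .
\]
Add these relations and integrate over $[0,\sigma]$. By the Cauchy-Schwarz inequality, $\int_0^\sigma\|\nu-\mu\|^2\ge\alpha^2/T$. Using \eqref{quadr}, \eqref{massflux} and $\En(\nu)<\En(\mu)+2\delta$ before $\sigma$, we find
\[
\sum_{j=1}^ma_j\int_0^\sigma R_\nu(y_j)\,ds\ge\frac{\alpha^2}{2T}-\frac{\alpha^2}{8T}-2\delta T-C\sqrt\ep\ge\frac{\alpha^2}{5T}.
\]
Hence $\int_0^\sigma R_\nu(y_j)\ge\alpha^2/(5T\bar n)$ for some $j\ge1$. There are at most $CK$ active individuals and $|G_j|\ge cK$, so \eqref{weight} yields
\[
Y_j^{\rm act}(\sigma)\le C\,e^{-\alpha^2/(10T\bar n\ep)}\le\ep .
\]

\medskip
{\em Step 4: Conclusion.} Let $\mathcal A$ be the event that (a) holds at $\sigma$. By Step 3 and \eqref{small},
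\[
1=\E\,\Pi\le\E[\Pi;{\mathcal A}]+\E[\Pi;\Omega]+C\ep .
\]
Since $\E\,\Pi^2\le e^{C/\ep}$ and $K\ep\to\infty$, the Cauchy-Schwarz inequality shows that $\E[\Pi;\Omega]\to0$. The same inequality then gives
\[
\PP({\mathcal A})\ge\frac{1-o(1)}{\E\,\Pi^2},
\]
and the first claim follows from \eqref{second}. If $\kappa>\Ac+\eta$ and $N\ge cK$, then $b_j/\ep\to0$ for every $j$. In that case $\E\,\Pi^2\to1$, which proves the second claim. \cqfd

\subsection{Passing to long times: Proof of Theorem \ref{global}}
We say that a set of states is \emph{$(\delta,T,\pi)$-unstable} if, from each of its states, the energy increases by $\delta$ within time $T/\ep$ with probability at least $\pi$. Here $\pi$ may depend on $\ep$, but $\delta$ and $T$ do not.

\begin{lemma}\label{cover}
Let $B\subset\M\setminus\{0\}$ be compact. If $B\cap\Co_{\kappa+\theta}=\emptyset$ for some $\theta>0$, then some neighbourhood of $B$ is $(\delta,T,e^{-\theta'/\ep})$-unstable, with $0<\theta'<\theta$. If $\kappa>0$ and $B\cap\Co_\kappa=\emptyset$, then some neighbourhood of $B$ is $(\delta,T,\pi)$-unstable with $\pi\to1$.
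\end{lemma}

\begin{lemma}\label{count}
Let $B\subset\M$ be $(\delta,T,\pi)$-unstable and let $\Theta>0$. W.h.p.\ the set $\{t\le e^{\Theta/\ep},\ \nu_t\in B\}$ is covered by at most $1/(\ep\pi)$ intervals of length $T/\ep$. If $\pi\to1$, then $C/\delta$ such intervals suffice.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{cover}.} By compactness it is enough to treat $B=\{\mu\}$.

Suppose first that $\mu$ is not a community, so that $\langle\mu,R_\mu^2\rangle>0$. Solutions of \eqref{det} move at bounded speed in total variation. Hence $\langle u_t,R_{u_t}^2\rangle\ge c$ on a fixed interval $[0,t_0]$, for all $u_0$ near $\mu$. By Lemma \ref{apriori}(iii), w.h.p.\ $D_{t_0}\ge ct_0/2$. By Lemma \ref{apriori}(ii), w.h.p.\ the energy increases by $ct_0/8$.

Suppose now that $\mu$ is a community with $V(\mu)<\kappa+\theta$. Choose a path from a point $x_0\in\supp\mu$ to $\{R_\mu>0\}$, and $\eta<\theta/3$, such that $\Ac+3\eta<\kappa+\theta$. States close enough to $\mu$ have $N\ge cK\ge e^{(\kappa-\eta)/\ep}$ individuals within distance $\rho$ of $x_0$. Lemma \ref{cross} gives a probability at least $e^{-(\theta-\eta)/\ep}$. If $V(\mu)<\kappa$, we take $\Ac+\eta<\kappa$ and use the last claim of that lemma. \cqfd

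\noindent{\bf Proof of Lemma \ref{count}.} Start a trial of duration $T/\ep$ at the first visit to $B$, and then at the first visit after the end of the previous trial. Each trial succeeds in raising the energy by $\delta$ with conditional probability at least $\pi$.

The energy is bounded on $\M$. By Lemma \ref{mono} with $\eta=\delta/2$, w.h.p.\ at most $C/\delta$ of the trials started before $e^{\Theta/\ep}$ succeed. The number of trials needed to exceed this many successes is dominated by a sum of geometric variables, with total mean at most $C/(\delta\pi)$. Markov's inequality gives the first claim. If $\pi\to1$, then w.h.p.\ there is no failure among any fixed number of trials, which gives the second. \cqfd

\noindent{\bf Proof of Theorem \ref{global}.} Point (i) is Lemma \ref{mono}. It implies that w.h.p.\ the energy stays above $e_0/2$.

For (ii), let $B$ be the set of $\nu\in\M$ with $\En(\nu)\ge e_0/2$ that lie at distance at least $\eta$ from $\Co_{\kappa+\theta}$. By Lemmas \ref{cover} and \ref{count}, w.h.p.\ the time spent in $B$ is at most $T\ep^{-2}e^{\theta'/\ep}<e^{\theta/\ep}$. With $\Co_\kappa$ in place of $\Co_{\kappa+\theta}$, the same lemmas give the bound $CT/(\delta\ep)$.

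If $\theta>V^*-\kappa$, then $\Co_{\kappa+\theta}$ is the set of global ESS. By (ii), w.h.p.\ the energy exceeds $\En(\mu_*)-\eta^2/4$ at some time before $e^{\theta/\ep}$. By (i), it then stays above $\En(\mu_*)-\eta^2/2$. Inequality \eqref{gap} with $\mu=\mu_*$ gives (iii). The case $\kappa>V^*$ is the same, using $\Co_\kappa$. \cqfd

\subsection{Trapping: Proof of Theorems \ref{life} and \ref{stairs}}
In the next two lemmas, $\mu$ is a regular local ESS with $V=V(\mu)<\infty$.

\begin{lemma}\label{subsol}
For every small $\eta>0$ there are an open set $O\supset\overline{\{R_\mu>0\}}$, a smooth function $\psi$ and $c_0,\rho_0>0$ with the following properties.

(i) Each point of $\overline O$ is joined to $\{R_\mu>0\}$ by a path of action at most $\eta$.

(ii) We have $\psi\le2\eta$ near $\supp\mu$, and $\psi\ge V-(V+2)\eta$ on $O$.

(iii) If $\nu\in\M$, $\nu(O)=0$ and $\|\nu-\mu\|\le\rho_0$, then $F(\nu)=\langle\nu,e^{\psi/\ep}\rangle$ satisfies
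\[
\Gen F\le-c_0F+Ce^{2\eta/\ep}.
\]
\end{lemma}

\begin{lemma}\label{trap}
Let $0<\delta<V-\kappa$, and let $\eta$ be small enough in terms of $\delta$ and $V$. Suppose that at a stopping time $t_0\le e^{\Theta/\ep}$ we have
\[
\En(\nu_{t_0})\ge\En(\mu)-\rho_0^2/4,\qquad F(\nu_{t_0})\le e^{3\eta/\ep}.
\]
Then w.h.p.\ no individual is in $O$ during $[t_0,\,t_0+e^{(V-\kappa-\delta)/\ep}]$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{subsol}.} Appending a short segment to a path shows that $\Phi_\mu$ is Lipschitz. It also shows that, at points of differentiability, $\nabla\Phi_\mu\cdot v\le L(v)+R_\mu^-$ for all $v$. In other words,
\[
H(\nabla\Phi_\mu)\le R_\mu^-\quad\mbox{a.e.}
\]
Let $O$ be a neighbourhood of $\overline{\{R_\mu>0\}}$ so thin that (i) holds. Then $\Phi_\mu\ge V-\eta$ on $O$.

By \eqref{reg}, $R_\mu<0$ on the compact set $\Gamma=\{\Phi_\mu\ge\eta\}\setminus O$. Choose $c_0>0$ with $\eta R_\mu\le-3c_0$ on $\Gamma$. Let $\psi$ be a mollification of $(1-\eta)\Phi_\mu$. Since $H$ is convex and $H(0)=0$, we can arrange that
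\[
|\psi-(1-\eta)\Phi_\mu|\le\eta,\qquad H(\nabla\psi)\le(1-\eta)R_\mu^-+c_0 .
\]
The first bound gives (ii). Next,
\[
\Gen F=\big\langle\nu,\ \big(R_\nu+H(\nabla\psi)+O(\ep)\big)e^{\psi/\ep}\big\rangle .
\]
On $\Gamma$ we have $R_\mu+H(\nabla\psi)\le\eta R_\mu+c_0\le-2c_0$. By \eqref{CS}, the factor in front of $e^{\psi/\ep}$ is at most $-c_0$ there, provided $C_I\rho_0\le c_0/2$. The rest of the population lies in $\{\Phi_\mu<\eta\}$, where $\psi\le2\eta$. This proves (iii). \cqfd

\noindent{\bf Proof of Lemma \ref{trap}.} By Lemma \ref{subsol}(ii), a single individual in $O$ forces
\[
F\ge K^{-1}e^{(V-(V+2)\eta)/\ep}.
\]
For $\eta$ small this exceeds $e^{3\eta/\ep}$, so $O$ is empty at time $t_0$.

As long as $O$ is empty, the population is carried by $\{R_\mu\le0\}$. By \eqref{gap} and Lemma \ref{mono}, w.h.p.\ it then satisfies $\|\nu_t-\mu\|\le\rho_0$, so that Lemma \ref{subsol}(iii) applies. By optional stopping and Markov's inequality, the probability of entering $O$ within a time $t$ is at most
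\[
K\big(e^{3\eta/\ep}+Ct\,e^{2\eta/\ep}\big)\,e^{-(V-(V+2)\eta)/\ep}+o(1).
\]
For $t=e^{(V-\kappa-\delta)/\ep}$, this tends to $0$ as soon as $(V+5)\eta<\delta$. \cqfd

\noindent{\bf Proof of Theorem \ref{life}.} By Lemma \ref{subsol}(ii), the initial data satisfy the assumptions of Lemma \ref{trap} with $t_0=0$. This gives the lower bound on $\tau$ when $V>\kappa$. There is nothing to prove when $V\le\kappa$.

For the upper bound, consider the compact set
\[
B=\big\{\nu\in\M,\ \supp\nu\subset\{R_\mu\le0\},\ \En(\nu)\ge\En(\mu)\big\}.
\]
By \eqref{quad}, every $\nu\in B$ satisfies $\|\nu-\mu\|=0$ and $\langle\nu,R_\mu\rangle=0$. So $\nu$ is a community, and $R_\nu=R_\mu$. If its support meets $\overline{\{R_\mu>0\}}$, then $V(\nu)=0$. Otherwise $\nu=\mu$, by regularity. Hence $B\cap\Co_{\kappa+\theta}=\emptyset$ for $\theta>(V-\kappa)_+$.

By Lemmas \ref{cover} and \ref{count}, $B$ has a neighbourhood $B'$ in which, w.h.p., the process spends less than $e^{\theta/\ep}$ of the interval $[0,e^{\Theta/\ep}]$. This is the last claim of the theorem.

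Take $\Theta>\theta$. Before $\min(\tau,e^{\Theta/\ep})$, the population is carried by $\{R_\mu\le0\}$, and by Lemma \ref{mono} its energy is at least $\En(\mu)-o(1)$. By compactness it stays in $B'$, so that $\tau<e^{\theta/\ep}$ w.h.p. Finally, \eqref{gap} gives $\sup_{t<\tau}\|\nu_t-\mu\|\to0$. \cqfd

\noindent{\bf Proof of Theorem \ref{stairs}.} We may assume that $\delta$ is small and $\Theta$ is large. Fix $\theta\in(0,\Theta)$ and let $\delta$ be smaller than all the positive values of $V-\kappa$. We first show that w.h.p.\ there is $\mu\in\Co_{\kappa+\theta}$ such that
\begin{equation}
\|\nu_t-\mu\|+|\En(\nu_t)-\En(\mu)|\le\eta\label{claim}
\end{equation}
from some time $t_0\le e^{\theta/\ep}$ until the time $\exp\big(\min(V(\mu)-\kappa-\delta,\Theta)/\ep\big)$.

\medskip
{\em Step 1: Visits to the favourable region are few.} For each $\mu\in\Co_{\kappa+\theta}$ with $V(\mu)<\infty$, take $O_\mu$ and $F_\mu$ from Lemma \ref{subsol}, with a parameter $\eta_1<\theta/2$ small enough for Lemma \ref{trap}. If $\mu$ is a global ESS, put $O_\mu=\emptyset$ and $F_\mu=0$. Choose open neighbourhoods $\U_\mu$ with disjoint closures. We take them so small that $\|\nu-\mu\|\le\rho_0$ and $\En(\nu)\ge\En(\mu)-\eta_2$ on $\U_\mu$, where $\eta_2\le\rho_0^2/4$ is small in terms of $\eta$.

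Apply Lemma \ref{cross} with $N=1$ to the paths of Lemma \ref{subsol}(i), and cover $\overline{O_\mu}$ by finitely many of the resulting balls. After shrinking $\U_\mu$, the states $\nu\in\U_\mu$ with $\nu(O_\mu)>0$ form an unstable set with $\pi=e^{-2\eta_1/\ep}$. The states outside $\bigcup\U_\mu$ with energy at least $e_0/2$ are handled by Lemma \ref{cover}.

Call a state \emph{quiet} if it lies in some $\U_\mu$ and has no individual in $O_\mu$. By Lemmas \ref{mono} and \ref{count}, there is $\theta'<\theta$ such that, w.h.p., the times $t\le e^{\theta/\ep}$ at which $\nu_t$ is not quiet are covered by $e^{\theta'/\ep}$ intervals of length $C/\ep$.

\medskip
{\em Step 2: Entering a trap.} Cut $[0,e^{\theta/\ep}]$ into windows of length $T_1/\ep$. By Step 1, w.h.p.\ the state is quiet throughout all but a vanishing fraction of them. In such a window the index $\mu$ is constant, since the jumps of $\nu_t$ are small.

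We always have $F_\mu\le e^{C/\ep}$. By Lemma \ref{subsol}(iii), for $T_1$ large, the expectation of $F_\mu$ at the end of a window, restricted to the event that the state is quiet in $\U_\mu$ throughout it, is at most $Ce^{2\eta_1/\ep}$. So the expected fraction of windows that are quiet and end with $F_\mu>e^{3\eta_1/\ep}$ is at most $Ce^{-\eta_1/\ep}$.

Let $t_0$ be the first time at which $\nu_t\in\U_\mu$ and $F_\mu(\nu_t)\le e^{3\eta_1/\ep}$ for some $\mu$. We have shown that $t_0\le e^{\theta/\ep}$ w.h.p. By Lemma \ref{trap}, the population is then carried by $\{R_\mu\le0\}$ for the required time. This is automatic if $\mu$ is a global ESS. Lemma \ref{mono} and \eqref{gap} give \eqref{claim}.

\medskip
{\em Step 3: The staircase.} Apply this result with $\theta=\vartheta+\delta$, where $\vartheta$ runs over $0$ and the finitely many finite positive values of $V-\kappa$. Let $\mu_1$ be the community obtained for $\vartheta=0$. As long as $\theta_j<\infty$, let $\mu_{j+1}$ be the one obtained for $\vartheta=\theta_j$. Then $\theta_{j+1}\ge\theta_j+\delta$, so the sequence ends at a global ESS.

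The energies of the local ESS take finitely many values. For $\eta$ small, \eqref{claim} and Lemma \ref{mono} therefore imply that $\En(\mu_j)$ is nondecreasing. \cqfd

\subsection{Concluding remarks: What remains open}
Some lower bound on $K$ is necessary. If $\max r<1$, the whole population dies within one unit of time with probability at least $e^{-CK}$. When $K\ep\to0$, extinction is therefore far more likely than tunnelling. The condition $K\ep^2\to\infty$ is used in the proof of the monotonicity of the energy, and we expect that $K\ep\to\infty$ would suffice. We have not proved this.

Our results give the exponential order of the waiting times, but neither their prefactor nor their limiting law. They also leave open which community follows $\mu_j$ when several of higher energy are available. That choice is made on subexponential time scales. It affects neither the final state nor the bound $e^{((V^*-\kappa)_++o(1))/\ep}$ on the time needed to reach it.

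\end{document}
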